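# Conservation Laws for Non-Evolutionary Parabolic Equations: Drift, Levi Form and Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study scalar second-order equations with semi-definite symbol, of any rank and in any number of variables, without assuming evolutionary form. Where the drift is non-zero, every conservation law has order at most two. Where the characteristic distribution has non-degenerate Levi form, every conservation law has order at most three, unless the equation is linearizable. Order three is attained by an equation of prescribed Levi curvature. In rank at most two, and so for weakly parabolic equations in three variables, the only case left is that of zero drift and zero Levi form. In that case there is no bound.

## 1 Introduction

In the cohomological theory of Vinogradov [13] and of Bryant and Griffiths [1], a conservation law of a scalar equation is encoded by one function, its characteristic. Finding all conservation laws begins with bounding the order of this function.

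Bryant and Griffiths [2] obtained the bound two for parabolic equations in two variables with non-zero Goursat invariant. Clelland [5] obtained it for evolutionary parabolic equations in three variables, and McMillan [9] did so in any number of variables. Related bounds for equations in evolution form are due to Igonin [7] and to Popovych and Samoilenko [12].

Evolutionary form is obstructed by local invariants, and a generic parabolic equation in three or more variables does not admit it [8]. In this paper I drop that hypothesis, and I allow the symbol to have a kernel of any dimension. The linearization can then be written
$$\ell=X_1^2+\dots+X_r^2+Y+c .$$
Two invariants control the answer. The *drift* is $Y$ modulo the $X_i$, and the *Levi form* is $[X_i,X_j]$ modulo the $X_i$. Evolutionary equations have non-zero drift, so the first result contains the main theorem of [9].

**Theorem 1.1.** *Let a scalar second-order equation have semi-definite symbol of constant rank. Wherever the drift is non-zero, every conservation law has order at most two.*

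The second result makes no assumption on the drift.

**Theorem 1.2.** *Let a scalar second-order equation have semi-definite symbol of constant rank and non-degenerate Levi form. If a conservation law has order greater than three on an open set, then the equation is linearizable near every point of a dense open subset of that set.*

In rank two, a non-zero Levi form is non-degenerate. This gives the following, which covers weakly parabolic equations in three variables.

**Corollary 1.3.** *Suppose the symbol is semi-definite of rank one or two and the equation is nowhere linearizable. Then every conservation law has order at most three wherever the drift or the Levi form is non-zero.*

These statements are sharp. The bound three is attained by weakly parabolic equations in every odd number of variables from three on. Linear equations can have conservation laws of every odd order. With zero drift and degenerate Levi form the bound three fails, and in rank two every bound fails. I do not classify the equations of that last kind, which include the integrable elliptic equations in the plane.

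The main difficulty is in rank two. There the characteristic variety is reducible, and the symbol of $\ell$ is a zero divisor on bilinear expressions. I replace the order of operators by the weight of Folland and Stein [6]. A non-zero Levi form then makes $\ell$ injective, and the obstructions can be computed in a module over the Heisenberg algebra.

Two other ideas are borrowed. The comparison of symbols in Section 4 starts from Igonin's method [7]. The identity in Section 6 is a local version of the principle of Zakharov and Schulman [14] that an extra invariant constrains resonant interactions. A precedent for Theorem 1.2 is the theorem of Bryant, Griffiths and Grossman [3] that non-linear Poisson equations in at least three variables have no higher conservation laws.

Sections 2 and 3 set up notation and filtrations. Section 4 proves Theorem 1.1. Section 5 gives a test for linearizability, which Section 6 uses to prove Theorem 1.2. Section 7 contains the examples.

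## 2 Background

Everything is smooth and local. Consider an equation $F(x^a,u,u_a,u_{ab})=0$ in variables $x^0,\dots,x^n$. It defines a hypersurface $M_0$ of 2-jets, with infinite prolongation $M$. Assume that the symbol
$$p(\xi)=\sum_{a\le b}F_{u_{ab}}\xi_a\xi_b$$
is positive semi-definite of constant rank $r\geq1$ on $M_0$. Write $p(\xi,\eta)$ for its polarization and $K$ for its kernel. The weakly parabolic equations of [8, 9] are those with $r=n$. After relabelling coordinates and rescaling $F$, I take $F=u_{11}+G$, with $G$ independent of $u_{11}$. Then the hypothesis on $p$ also holds off $M_0$.

An *operator* is a linear differential operator in the total derivatives $D_a$, with coefficients that are functions on $M$. The symbol of $D_a$ is $\xi_a$, and $\dagger$ denotes the formal adjoint. Let $F',F'',F'''$ be the derivatives of $F$ in $(u,u_a,u_{ab})$, regarded as multilinear operators, and let $\ell=F'$.

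The module $\mathcal C$ of contact 1-forms on $M$ is generated under operators by $\theta=du-u_a\,dx^a$, with the single relation $\ell\theta=0$. Thus an operator annihilating $\theta$ has the form $C\ell$. Let $\mathcal C_k$ be the image of the operators of order at most $k$. The module $\mathcal C_1$ is free on $\theta$ and the $\theta_a=D_a\theta$.

I regard elements of $\mathcal N=\mathcal C\otimes\mathcal C$ as bilinear expressions in two solutions $v,w$ of the linearized equation. The vertical derivative $\delta$ acts on the coefficients of operators, and $\delta_w$ denotes its value on $w$. For example, $\delta_w\ell=F''(w,\cdot)$.

Every conservation law has a representative current whose total divergence is $\hat QF$, for some function $\hat Q$ of jets. Its *characteristic* is $Q=\hat Q|_M$, and it satisfies $\ell^\dagger Q=0$; see [11, Chapters 4 and 5]. Up to a non-vanishing function on $M_0$, this is the defining function of [9].

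**Definition 2.1.** The *order* of a conservation law at a point of $M$ is the least $k$ such that $\delta Q\in\mathcal C_k$ at that point.

So order at most $k$ on an open set means that $Q$ depends there on at most $k$ derivatives of solutions.

Choose a frame $X_1,\dots,X_r,T_1,\dots,T_{n+1-r}$ of total vector fields, with coefficients on $M_0$, so that $\ell=\sum X_i^2+Y+c$. Let $y_i,\tau_\alpha$ be their symbols. Then $p=\sum y_i^2$ and $K=\{y=0\}$, and $\tau$ gives coordinates on $K$.

**Definition 2.2.** The *drift* $s$ and the *Levi form* $\Omega_{ij}$ are the restrictions to $K$ of the symbols of $Y$ and of $[X_i,X_j]$. The Levi form is *non-degenerate* if no non-zero vector lies in the kernel of $\Omega(\tau)$ for every $\tau\in K$.

The coefficients of $s$ and $\Omega$ depend on 3-jets. Up to scale and choice of frame they are contact invariants, since a contact transformation multiplies $\ell$ on each side by a function. For an evolution equation the $X_i$ annihilate $x^0$ and $Y$ does not, so $s\ne0$.

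Finally, the equation is *linearizable* near a point of $M$ if some contact transformation, whose prolongation is defined at that point, carries it to a linear equation. The linear equation may be inhomogeneous.

## 3 The order and weight filtrations

Give functions weight $0$, the $X_i$ weight $1$ and the $T_\alpha$ weight $2$. Both order and weight filter the operators, the module $\mathcal C$, and its tensor powers. Adjoints preserve both filtrations. All symbols below are complexified and taken at a point.

Let $\mathcal V\subset\mathcal C$ be the image of the operators having order at most $2$ and weight at most $3$.

**Lemma 3.1.** *The operator $F''$ has weight at most $3$ in each argument, and $F'''$ has total weight at most $10$. Moreover, $F''-\ell\Gamma\in\mathcal V\otimes\mathcal V$ for every $\Gamma\in\mathcal C_1\otimes\mathcal C_1$.*

*Proof.* The only monomials of order at most $2$ and weight $4$ are the $T_\alpha T_\beta$. They are dual to the 2-jets with vanishing 1-jet and with Hessian in $S^2K$.

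For sections $\tau,\tau'$ of $K$, differentiate $p(\tau,\tau')=0$ vertically. This gives $F''(S^2K,\cdot)=0$. Differentiating again gives $F'''(S^2K,S^2K,\cdot)=0$. So no argument of $F''$ has weight $4$, and at most one argument of $F'''$ does.

If $C$ has order at most $1$, then $X_iC\theta$ and $\ell C\theta=[\ell,C]\theta$ lie in $\mathcal V$. The last claim follows from the Leibniz rule. ∎

**Rank at least three.** Here I use the order filtration. Symbols in $\mathcal C^{\otimes j}$ are polynomials in $j$ covectors, modulo $p$ of each. They form an integral domain, because $p$ is irreducible. Both $\ell$ and $\ell^\dagger$ act on symbols by the operator $\Delta$ of multiplication by $p(\xi_1+\dots+\xi_j)$.

On $\mathcal N$, use $\xi$ for $v$ and $\eta$ for $w$. Then $\Delta=2p(\xi,\eta)$. Put
$$I=\big(p(\xi),\,p(\eta),\,p(\xi,\eta)\big).$$

**Rank two.** Assume $s=0$ and $\Omega\neq0$, and use the weight filtration. Let $Z=(X_1+iX_2)/\sqrt2$. In the graded algebra, polynomials on $K$ are central, and $[Z,\bar Z]=t$ is a non-zero linear form on $K$. Both $\ell$ and $\ell^\dagger$ have symbol $\Delta=Z\bar Z+\bar ZZ$.

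By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}\mathcal C$ is free over $\mathbb C[K]$ on $e_j=Z^j\theta$ and $e_{-j}=\bar Z^j\theta$, for $j\ge0$. From $\Delta e_0=0$ one obtains
$$\bar Ze_j=-(j-\tfrac12)\,t\,e_{j-1},\qquad Ze_{-j}=(j-\tfrac12)\,t\,e_{1-j}\qquad(j\ge1),$$
and $\Delta e_j=-2jt\,e_j$ for all $j$.

The module $\operatorname{gr}\mathcal N$ is free over $\mathbb C[K\times K]$ on the elements $[i,j]=e_i\otimes e_j$. Denote points of $K\times K$ by $(\tau_1,\tau_2)$, and put $t_1=t(\tau_1)$, $t_2=t(\tau_2)$. Then
$$\Delta[i,j]=-2(it_1+jt_2)[i,j]+2Ze_i\otimes\bar Ze_j+2\bar Ze_i\otimes Ze_j.\tag{3.1}$$

In what follows, *degree* in $\mathcal C^{\otimes j}$ means total order if $r\ge3$ and total weight if $r=2$.

**Lemma 3.2.** *In both cases $\Delta$ is injective on $\operatorname{gr}\mathcal C^{\otimes j}$ for $j=2,3$. If $0\ne\bar W\in\operatorname{gr}\mathcal N$, then $\Delta\bar W$ has positive degree in $\xi$ when $r\ge3$, and has a term $[i,j]$ with $i\neq0$ when $r=2$.*

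*Proof.* For $r\ge3$ this is clear. For $r=2$, take the lexicographically largest multi-index occurring in $\bar W$. Apply $Z$ to the first factor and $\bar Z$ to the last. The resulting term is non-zero and cannot be cancelled. The smallest multi-index similarly gives a term with lowered first index. These two terms cannot both have first index zero. ∎

Consequently $\ell$ is injective on these modules. Also, if $\ell W$ or $\ell^\dagger W$ has degree at most $d$ on an open set, then $W$ has degree at most $d-2$ there.

The next lemma provides a way to detect the cokernel of $\Delta$ in rank two.

**Lemma 3.3.** *Let $d\ge1$. Let $\lambda_0,\dots,\lambda_d\in\mathbb C[K\times K]$ be homogeneous of a common degree and satisfy*
$$(2i-1)t_1\lambda_{i-1}+2(it_1+jt_2)\lambda_i+(2j-1)t_2\lambda_{i+1}=0\qquad(i,j\ge1,\ i+j=d).\tag{3.2}$$
*Then $[i,d-i]\mapsto\lambda_i$ extends to a homogeneous $\mathbb C[K\times K]$-linear map $\lambda:\operatorname{gr}\mathcal N\to\mathbb C[K\times K]$. It annihilates the image of $\Delta$ and every $[i,j]$ with $i+j\ne d$.*

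*For $d=0$ the same holds if $[0,0],[1,-1],[-1,1]$ are assigned the values $(1,0,0)$ or $(0,1,-1)$.*

*Proof.* The operator $\Delta$ preserves $i+j$. For $i,j\geq1$, equation (3.2) says that $\lambda\Delta[i,j]=0$. For $d=0$, the assigned values annihilate $\Delta[0,0]$.

If $j\le0\le i$, the coefficient of $[i+1,j-1]$ in (3.1) is $2$. If $i\le0\le j$, the coefficient of $[i-1,j+1]$ is $2$. The remaining conditions therefore define the remaining values recursively, as homogeneous polynomials. ∎

## 4 Conservation laws of equations with drift

Let $Q$ be a characteristic of constant order $k\ge3$ on an open set. Write $\delta Q=P\theta$, where $P$ has order $k$ and its symbol $q$ is not divisible by $p$. Differentiating $\ell^\dagger Q=0$ gives an operator $\nabla$ with
$$\ell^\dagger P+B=\nabla\ell,\qquad Bv=F''(v,\cdot)^\dagger Q.\tag{4.1}$$
The operator $B$ has order at most $4$ and weight at most $6$. Since $k+2>4$, the operator $\nabla$ has order $k$ and symbol $q$.

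For a covector $\xi$, let $\xi^j$ be the vertical vector $\sum_{|J|=j}\xi^J\partial/\partial u_J$. It is tangent to the prolonged equation when $p(\xi)=0$. The fourth-order symbol of $B$ is $Qh$, where $h(\xi)=F''(\xi^2,\xi^2)$.

**Lemma 4.1.** *The order $k$ is odd.*

*Proof.* The Euler operator annihilates $\hat QF$. Linearizing this identity on $M$ gives $\ell^\dagger\hat P+\hat P^\dagger\ell+B=0$, where $\hat P$ is the linearization of $\hat Q$. Write $\hat P=P+C\ell$. Then
$$\ell^\dagger P+P^\dagger\ell+\ell^\dagger(C+C^\dagger)\ell+B=0.$$
If $k$ were even, the symbol of order $k+2$ would show that $p^2$ divides $2pq$. This contradicts the choice of $q$. ∎

Put $\epsilon=1$ if $k=3$, and $\epsilon=0$ otherwise. The symbol of order $k+1$ in (4.1) gives
$$\{p,q\}+\sigma(\ell^\dagger-\ell)\,q+\epsilon Qh\equiv0\pmod p.\tag{4.2}$$
Here $\{p,q\}=p_{\xi_a}D_aq-q_{\xi_a}D_ap$. The first-order symbol $\sigma(\ell^\dagger-\ell)$ equals $-2s$ plus a linear form in $y$.

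Let $q_j,h_j$ denote the components of degree $j$ in $y$. Let $\nu$ be least such that $p$ does not divide $q_\nu$. Call an open set *regular* if $k$ and $\nu$ are constant on it. By semicontinuity, the union of the regular sets is dense in the set where the order is at least three.

On a regular set, the component of (4.2) of degree $\nu$ in $y$ is
$$2(L-s)q_\nu+\epsilon Qh_\nu\equiv0\pmod p,\qquad L=\sum y_i\Omega_{ij}(\tau)\frac{\partial}{\partial y_j}.\tag{4.3}$$

*Proof of Theorem 1.1.* By continuity, it suffices to show that $s=0$ on a regular set.

If $r=1$, then $L=0$ and $\nu\le1$. By Lemma 3.1, $h_0=h_1=0$. Hence $sq_\nu=0$, and so $s=0$.

Let $r\ge2$, and write $\langle y,y'\rangle=\sum y_iy_i'$. Fix a point of $M$ and a real $\tau$ such that $q_\nu(\cdot,\tau)$ does not vanish identically on the complex cone $\langle y,y\rangle=0$. Such $\tau$ are dense in $K$.

Choose $y$ on the cone to maximize $|q_\nu|$ subject to $\langle y,\bar y\rangle=1$. Stationarity of $|q_\nu|^2/\langle y,\bar y\rangle^\nu$ gives
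$$V\cdot\partial_yq_\nu=\nu\langle\bar y,V\rangle q_\nu\quad\text{whenever }\langle y,V\rangle=0.\tag{4.4}$$
Since $\Omega(\tau)$ is real and skew, $Lq_\nu/q_\nu$ is imaginary at this point. Thus (4.3) yields
$$2s(\tau)=\epsilon Q\operatorname{Re}z,\qquad z=\frac{h_\nu(y,\tau)}{q_\nu(y,\tau)}.$$
This finishes the proof if $k>3$. For $k=3$, I show that $z=0$.

Let $p(\eta)=0$, and let $\eta'$ be the $y$-component of $\eta$. Apply $\eta^4$ to (4.2) at a covector $\xi$ with $p(\xi)=0$. Only $D_aq$ involves fourth derivatives, so
$$p(\xi,\eta)\,(\eta^3q)(\xi)=0.$$
Hence $\eta^3q_\nu$ vanishes on the part of the cone where $\langle y,\eta'\rangle\ne0$.

Next, let $b_i$ be the pairing of $\tau$ with the derivative of $X_i$ along $\eta^2$. Put $\beta=\langle\eta',b\rangle$. We have $\eta^3Q=q(\eta)$, and the definitions of $\Omega$ and $s$ give
$$\eta^3\Omega_{ij}(\tau)=\eta'_ib_j-\eta'_jb_i,\qquad \eta^3s(\tau)=-\beta.$$
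Differentiating $p=\sum y_i^2$ along $\eta^2$ shows that
$$\beta=F''(\tau\eta,\eta^2)=\tfrac14(\tau\cdot\partial h)(\eta).$$

Now take $\eta=(\rho\bar y,\tau)$, with $\rho$ real and non-zero. Then $\eta^3L$ is differentiation along $V=\rho(b-\langle y,b\rangle\bar y)$. This vector satisfies $\langle y,V\rangle=0$ and $\langle\bar y,V\rangle=\beta$. Applying $\eta^3$ to (4.3) and using (4.4) gives
$$2(\nu+1)\beta\,q_\nu(y,\tau)+q(\eta)\,h_\nu(y,\tau)=0.$$
Here
$$\beta=\tfrac14\sum_j(4-j)\rho^jh_j(\bar y,\tau),\qquad q(\eta)=\sum_j\rho^jq_j(\bar y,\tau).$$
The coefficient of $\rho^\nu$, divided by $|q_\nu|^2$, is therefore
$$\tfrac12(\nu+1)(4-\nu)\,\bar z+z=0.$$
For $0\le\nu\le3$ the coefficient of $\bar z$ is $2$ or $3$. Hence $z=0$. ∎

**Corollary 4.2.** *On a regular set with $k>3$, one has $s=0$ and $Lq_\nu\equiv0\pmod p$. If moreover $r=2$ and $\Omega\ne0$, then $q|_K\neq0$.*

*Proof.* The first claim follows from Theorem 1.1 and (4.3). In rank two, $L$ acts on forms of degree $\nu$ in $y$, modulo $p$, with eigenvalues $\pm i\nu\Omega_{12}$. So $\nu=0$. ∎

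## 5 A test for linearizability

**Proposition 5.1.**

1. *If the equation is linearizable, then $F''=\ell\Gamma$ in $\mathcal N$ for some $\Gamma\in\mathcal C_1\otimes\mathcal C_1$.*
2. *If $\ell$ is injective on $\mathcal C^{\otimes3}$ and $F''=\ell\Gamma$ for some symmetric $\Gamma\in\mathcal C_1\otimes\mathcal C_1$, then the equation is linearizable.*

*Proof.* Given forms $\chi^a\in\mathcal C_1$, put
$$\chi=\chi^aD_a,\qquad\omega^a=dx^a-\chi^a,\qquad\tilde\delta=\delta+[\chi,\cdot\,].$$
Then $\tilde\delta$ is a derivation on operators, and $df=(D_af)\omega^a+\tilde\delta f$ for functions $f$.

Suppose the $\omega^a$ have the same span as the differentials of functions $\tilde x^a$. Then $\tilde\delta f=0$ exactly when $f$ is a function of $\tilde x$. The total derivatives $\tilde D_a$ with respect to $\tilde x$ satisfy $\tilde\delta\tilde D_a=0$, because this vector field annihilates every $\tilde x^b$.

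(1) Let $\tilde\ell\tilde u=f(\tilde x)$ be the linear equation, with $d\tilde u-\tilde u_a\,d\tilde x^a=g\theta$. Define $\chi$ by $\tilde\delta\tilde x^a=0$. Then $\tilde\delta\tilde\ell=0$ and $\tilde\delta\tilde u=g\theta$. So $\tilde\ell(g\theta)=0$, and $\ell$ is a function multiple of $\tilde\ell\circ g$.

Put $\kappa=\tilde\delta g/g\in\mathcal C_1$. Then $\tilde\delta\ell\equiv\ell\kappa$ modulo left multiples of $\ell$. Therefore $F''=(\delta\ell)\theta=\ell(\chi+\kappa)\theta$.

(2) Regard $\Gamma$ as an operator $\chi^aD_a+\kappa$ with coefficients in $\mathcal C_1$. The hypothesis says that $\delta\ell=\ell\Gamma-\Gamma'\ell$ for some $\Gamma'$. Applying $\delta$ again gives
$$\ell(\delta\Gamma+\Gamma\wedge\Gamma)=(\delta\Gamma'+\Gamma'\wedge\Gamma')\ell.$$
Apply this to $\theta$ and use injectivity on $\Lambda^2\mathcal C\otimes\mathcal C$. Since $\delta\Gamma+\Gamma\wedge\Gamma$ has order at most one, it vanishes. Explicitly,
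$$\delta\chi^a+\chi^b\wedge D_b\chi^a=0,\qquad\delta\kappa+\chi^b\wedge D_b\kappa=0.$$
The symmetry of $\Gamma$ says that $\chi^a\wedge\theta_a+\kappa\wedge\theta=0$. Hence
$$d\omega^a=-\omega^b\wedge D_b\chi^a,\qquad d\kappa=\omega^b\wedge D_b\kappa,\qquad d\theta=\omega^a\wedge\theta_a-\kappa\wedge\theta.$$

These forms live on a finite prolongation. By the Frobenius theorem, the $\omega^a$ have independent first integrals $\tilde x^a$. Integrating along the leaves gives $\psi$ with $d\psi\equiv\kappa$ modulo the $\omega^a$. The form $e^\psi\theta$ is then closed on the leaves, so
$$e^\psi\theta=d\tilde u-\tilde u_a\,d\tilde x^a$$
for some functions $\tilde u,\tilde u_a$.

The differentials of $\tilde x,\psi,\tilde u$ lie in the span of $dx^a,\theta,\theta_a$. So these functions, and with them the $\tilde u_a$, are functions of 1-jets. They define a contact transformation. It prolongs because $(D_a\tilde x^b)$ is invertible.

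Finally, $\tilde\delta\psi=\kappa$ gives
$$\tilde\delta(\ell e^{-\psi})=(\chi-\Gamma')\,\ell e^{-\psi}.$$
The left side has order at most two, so $\chi-\Gamma'$ has order zero. Let $\tilde\ell$ be a function multiple of $\ell e^{-\psi}$ in which some second-order monomial in the $\tilde D_a$ has coefficient $1$. Then $\tilde\delta\tilde\ell=0$, so its coefficients depend only on $\tilde x$.

Also $\tilde\delta(\tilde\ell\tilde u)=\tilde\ell(e^\psi\theta)=0$. Thus a linear equation $\tilde\ell\tilde u=f(\tilde x)$ holds on $M_0$. Both equations are hypersurfaces of 2-jets, so they coincide locally. ∎

## 6 Conservation laws of equations with non-degenerate Levi form

Throughout this section the Levi form is non-degenerate, so $r\geq2$. I work on a regular set with $k>3$. By Lemma 4.1, $k$ is odd and $k\ge5$. By Corollary 4.2, $s=0$, so Lemma 3.2 applies.

For a symmetric $\Gamma\in\mathcal C_1\otimes\mathcal C_1$, put
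$$A=F''-\ell\Gamma\in\mathcal V\otimes\mathcal V.$$
Suppose $A$ has degree at most $m$, and let $\bar A$ be its symbol of degree $m$. The aim is to lower $m$ by changing $\Gamma$.

Lift $\Gamma$ and $A$ to operators $\Gamma_w,A_w$ acting on $v$, without raising their degrees. Then
$$\delta_w\ell=\ell\Gamma_w-\Gamma'_w\ell+A_w\tag{6.1}$$
for some $\Gamma'_w$.

Take any operator identity $\ell^\dagger P+B=\nabla\ell$. Apply $\delta_w$, substitute (6.1), and evaluate on $v$. Using the identity again to remove $\ell^\dagger Pv$ and $\nabla\ell\Gamma$, one finds
$$A_w^\dagger Pv-\nabla A+(\delta_wB-\Gamma_w^\dagger B-B\Gamma_w)v\in\ell^\dagger\mathcal N.\tag{6.2}$$

For the identity (4.1),
$$(\delta_wB)v=(\delta_v\ell)^\dagger Pw+F'''(v,w,\cdot)^\dagger Q.$$
Substituting (6.1) once more gives
$$A_w^\dagger Pv+A_v^\dagger Pw-\nabla A+R\in\ell^\dagger\mathcal N,\tag{6.3}$$
where
$$R=F'''(v,w,\cdot)^\dagger Q-\Gamma_v^\dagger Bw-\Gamma_w^\dagger Bv-B\Gamma.$$

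The remainder $R$ has total order at most $6$, and order at most $5$ in $v$. It has weight at most $10$, by Lemma 3.1 and because $\Gamma$ has weight at most $4$. These bounds do not depend on $k$.

**Proposition 6.1.** *If $m\ge1$, then at each point $\bar A=\Delta\bar\Gamma$ for a symmetric $\bar\Gamma\in\operatorname{gr}(\mathcal C_1\otimes\mathcal C_1)$.*

*Proof for $r=2$.* Write $q$ for the non-zero polynomial $q|_K$. It is the weight $2k$ symbol of both $P$ and $\nabla$. Since $2k+m>10$, equation (6.3) and Lemma 3.2 give
$$q(\tau_1)A'+q(\tau_2)A''-q(\tau_1+\tau_2)\bar A\in\Delta\operatorname{gr}\mathcal N,\tag{6.4}$$
where $A',A''$ are homogeneous of weight $m$.

*Claim.* Let $\lambda$ be as in Lemma 3.3. If $\lambda(\bar A)$ has total degree at most $2$, and degree at most $1$ in $\tau_2$, then $\lambda(\bar A)=0$.

Suppose otherwise. By homogeneity, $\lambda(A')$ also has total degree at most $2$. Decompose by degree in $\tau_2$:
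$$\lambda(\bar A)=z_0+z_1,\qquad q(\tau_1+\tau_2)=\sum_jq^{(j)}.$$
Apply $\lambda$ to (6.4) and take the components of degrees $3$ and $4$ in $\tau_2$. Since $k\ge5$, the first two terms do not contribute, and
$$q^{(3)}z_0+q^{(2)}z_1=0,\qquad q^{(4)}z_0+q^{(3)}z_1=0.$$
On the diagonal $\tau_1=\tau_2$, the determinant of this system is
$$\left(\tbinom k3^2-\tbinom k2\tbinom k4\right)q^2\neq0.$$
So $z_0=z_1=0$, which proves the claim.

The space $\operatorname{gr}\mathcal V$ is spanned by $e_{\pm2}$ and by the multiples of $e_0,e_{\pm1}$ by affine functions on $K$. The space $\operatorname{gr}\mathcal C_1$ is spanned by $e_{\pm1}$ and the affine multiples of $e_0$.

Split $\bar A$ according to $d=i+j$. Complex conjugation reduces the problem to $0\le d\le4$. Below, $f$ and $g$ are affine in each of $\tau_1,\tau_2$, and a star exchanges these variables. Also $l$ is affine, $l_i=l(\tau_i)$, and $c$ is constant.

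*Case $d=0$.* The component is
$$f[0,0]+g[1,-1]+g^*[-1,1]+c\big([2,-2]+[-2,2]\big).$$
Subtracting a multiple of $\Delta([1,-1]+[-1,1])$ makes $c=0$. Subtracting $\Delta(f_1[0,0])$, for a suitable symmetric bi-affine $f_1$, then makes $g^*=-g$. The two functionals for $d=0$ take the values $f$ and $2g$. Both vanish by the claim.

*Case $d=1$.* The component is
$$f[1,0]+f^*[0,1]+l_2[2,-1]+l_1[-1,2].$$
Subtracting $\frac12\Delta(l_2[1,0]+l_1[0,1])$ makes $l=0$ and keeps $f$ bi-affine. The functional $(\lambda_0,\lambda_1)=(0,1)$ then gives $f=0$.

*Case $d=2$.* The component is $f[1,1]+l_2[2,0]+l_1[0,2]$. The triples $(2,-1,2)$ and $(-t_2,0,t_1)$ solve (3.2). They give
$$f=2(l_1+l_2),\qquad l_2t_1=l_1t_2.$$
Hence $l$ is a multiple of $t$, and the component is a multiple of $\Delta[1,1]$.

*Case $d=3$.* The component is $l_2[2,1]+l_1[1,2]$. A solution of (3.2) is
$$(-8t_1-7t_2,\ \ 4t_1,\ \ -3t_1,\ \ 6t_1).$$
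It gives $t_1(4l_1-3l_2)=0$, so $l=0$.

*Case $d=4$.* The component is $c[2,2]$. A solution of (3.2) is
$$(-16t_1-8t_2,\ \ 8t_1-5t_2,\ \ 6t_2-6t_1,\ \ 5t_1-8t_2,\ \ 8t_1+16t_2).$$
It gives $c=0$. ∎

*Proof for $r\ge3$.* It suffices to show that $\bar A\in I$. The quotient by $\Delta$ is then symmetric by injectivity, and has degree at most one in each variable.

First, $q(\xi)$ is not a zero divisor modulo $I$. Indeed, the common zero set of $q(\xi)$ and $I$ has codimension four. Over $\xi\notin K$, two independent conditions are imposed on each of $\xi$ and $\eta$. The part over $K$ has codimension at least $r+1$. So the four polynomials form a regular sequence.

Represent $\bar A$ by a symmetric polynomial $A_0+A_1+A_2$, where $A_i$ has degree $i$ in $\xi$. The derivations $E=\eta\cdot\partial_\xi$ and $E'=\xi\cdot\partial_\eta$ preserve $I$.

Since $k+m\ge6$, the symbol of total order $k+m$ in (6.3) lies in the bihomogeneous ideal $I$. Take its component of degree $k+1\geq6$ in $\xi$. Only $\bar A(-\xi-\eta,\eta)q(\xi)$ and $q(\xi+\eta)\bar A(\xi,\eta)$ contribute, and
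$$q\,(EA_2-2A_1)-A_2\,Eq\in I.\tag{6.5}$$

*Case $m=1$.* Here $A_2=0$, so $A_1\in I$. By symmetry, $A_0\in I$.

*Cases $m=3,4$.* Setting $\eta=\xi$ in (6.5) shows that $p$ divides $A_2(\xi,\xi)$. The polarizations of a multiple of $p$ lie in $I$. Subtracting them, we may assume $A_2(\xi,\xi)=0$.

If $m=3$, then $A_1=-EA_2$, $E'A_2=0$ and $E'EA_2=A_2$. Applying $E'$ to (6.5) gives $(3-k)qA_2\in I$.

If $m=4$, then $A_2$ is a quadratic form in $\xi\wedge\eta$, so it is annihilated by $E$ and $E'$. Applying $E'$ to (6.5) gives $kqA_2\in I$.

In both cases $\bar A\in I$.

*Case $m=2$.* Write $\bar A=g(\xi)+f(\xi,\eta)+g(\eta)$, with $f$ symmetric and bilinear. Setting $\eta=\xi$ in (6.5) shows that $2f\equiv(1-k/2)Eg$ modulo $I$. It therefore suffices to show that $p$ divides $g$.

Suppose it does not. Equation (6.5) becomes $kq\,Eg-2g\,Eq\in I$. This says that $q^2/g^k$ is constant on the irreducible cone $p=0$.

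The coordinate ring of this cone is normal, because $r\ge3$. Since $k$ is odd, the fraction $q/g^{(k-1)/2}$ has its square in this ring, and so it is a linear form $l$. Up to non-zero constants, $g\equiv l^2$ and $q\equiv l^k$.

Because $A\in\mathcal V\otimes\mathcal V$, the form $g$ vanishes on $K$. So $l$ depends only on $y$, and $\nu=k$. Corollary 4.2 now gives $Ll=0$. This contradicts the non-degeneracy of the Levi form. ∎

**Proposition 6.2.** *If $m=0$, then $A=0$.*

*Proof.* Write $A=Vvw$ for a function $V$. Differentiating $\ell^\dagger Q=0$ and using (6.1) gives
$$\ell^\dagger\big(Pw-(\Gamma_w')^\dagger Q\big)+VQw=0.$$
By (6.1), $\Gamma'$ has order at most one and coefficients in $\mathcal C_3$. So $(\Gamma_w')^\dagger Q$ has order at most $4<k$ in $w$. Hence
$$\ell^\dagger P_1+VQ=\nabla_1\ell$$
for operators $P_1,\nabla_1$ of order $k$ and symbol $q$.

Apply (6.2) to this identity. With $B=VQ$, the operator in parentheses has order zero, because the first-order terms of $\Gamma_w^\dagger B$ and $B\Gamma_w$ cancel. Thus
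$$\ell^\dagger W=\nabla_1(Vvw)-Vw\,P_1v+v\,\beta(w)$$
for some $W\in\mathcal N$ and $\beta\in\mathcal C$.

By the last assertion of Lemma 3.2, a non-zero symbol $\Delta\bar W$ cannot come from $v\beta(w)$ alone. Descending induction shows that every term has order at most $k$ when $r\ge3$, and weight at most $2k$ when $r=2$. Now compare symbols in that degree.

If $r\geq3$, the component linear in $\eta$ gives $V\,Eq\in I$. Setting $\eta=\xi$ gives $V=0$.

If $r=2$, then
$$\Delta\bar W=V\big(q(\tau_1+\tau_2)-q(\tau_1)\big)[0,0]+e_0\otimes\bar\beta.$$
Lemma 3.2 forces $\bar W=0$. Since $\bar\beta$ does not involve $\tau_1$, again $V=0$. ∎

*Proof of Theorem 1.2.* Work on a regular set and start with $\Gamma=0$. The map $\Delta$ is an injective bundle map. So the symbol $\bar\Gamma$ in Proposition 6.1 is unique, real and smooth. Adding a symmetric lift of it to $\Gamma$ lowers $m$.

After finitely many steps $m=0$, and then $A=0$ by Proposition 6.2. Lemma 3.2 and Proposition 5.1(2) show that the equation is linearizable near each point of the regular set. ∎

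## 7 Examples

**Example 7.1 (order three in three variables).** For a function $u(x,y,t)$, put
$$\alpha=\frac{u_y-u_xu_t}{1+u_t^2},\qquad\beta=-\frac{u_x+u_yu_t}{1+u_t^2},\qquad X=D_x+\alpha D_t,\qquad Y=D_y+\beta D_t.$$
Consider the equation
$$F=u_{xx}+u_{yy}+2\alpha u_{xt}+2\beta u_{yt}+(\alpha^2+\beta^2)u_{tt}-\sqrt{1+u_t^2}=0.$$
It prescribes the Levi curvature of the graph of $u$ in $\mathbb C^2$; see [4] for these vector fields. Its symbol is that of $X^2+Y^2$.

Set
$$S=(1+u_t^2)^{-1/2}D_t,\qquad\varphi=\arctan u_t,\qquad\Lambda=1+(1+u_t^2)^{-1/2}F.$$
The identities $\alpha=Yu$ and $\beta=-Xu$ give $[X,Y]=-\Lambda S$. So the Levi form is non-zero on $F=0$.

The function $t+iu$ is annihilated by $X+iY$, and its $S$-derivative is $e^{i\varphi}$. Applying $[S,X+iY]$ to it gives
$$[S,X]=(Y\varphi)S,\qquad[S,Y]=-(X\varphi)S.$$
The Jacobi identity then gives $X^2\varphi+Y^2\varphi=S\Lambda$.

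With respect to the volume $\sqrt{1+u_t^2}\,dx\,dy\,dt$, the divergences of $S,X,Y$ are $0,\,Y\varphi,\,-X\varphi$. Put
$$V=(X\varphi)X+(Y\varphi)Y,\qquad e=\tfrac12\big((X\varphi)^2+(Y\varphi)^2\big).$$
Then $\operatorname{div}V=S\Lambda$ and $V(S\varphi)=Se$. It follows that
$$\operatorname{div}\Big(\big(e+(\Lambda-1)S\varphi\big)S-(S\varphi)V\Big)=(S^2\varphi)(\Lambda-1).$$
So $Q=S^2\varphi$ is a characteristic. Its symbol is a non-zero multiple of $\tau^3$, where $\tau$ is the symbol of $D_t$. Its order is therefore exactly three, and $s=0$ by Theorem 1.1.

To see that the equation is nowhere linearizable, note that
$$\delta_v\alpha=\frac{Yv-u_tXv}{1+u_t^2},\qquad\delta_v\beta=-\frac{Xv+u_tYv}{1+u_t^2}.$$
Hence $F''$ has weight $4$. Modulo multiples of $[0,0]$ and $[1,-1]+[-1,1]$, its symbol is
$$\frac{2(\tau_1-\tau_2)}{1+u_t^2}\,(X\otimes Y-Y\otimes X).$$
The functional $(0,1,-1)$ of Lemma 3.3 does not annihilate this. So $F''\notin\ell\mathcal N$, and Proposition 5.1(1) rules out linearizability.

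**Example 7.2 (more variables).** On $\mathbb R^{2j+1}$, put
$$\square_i=D_{x_i}^2+(D_{y_i}+x_iD_t)^2,\qquad 1\le i\le j.$$
These operators are self-adjoint, and they commute with each other and with $D_t$. The linear equation $\sum\square_iu=0$ has non-degenerate Levi form, and $D_t^ku$ is a characteristic for every odd $k$. So the exception in Theorem 1.2 is needed.

For $j\ge2$, the equation
$$\square_1u+\dots+\square_{j-1}u+\exp(\square_ju)=0$$
also has non-degenerate Levi form. It has the characteristic $D_t\square_ju$, of order three. The symbol of $F''$ is a positive multiple of $\mu(\xi)\mu(\eta)$, where $\mu$ is the symbol of $\square_j$. This is not in $I$, so the equation is nowhere linearizable.

**Example 7.3 (degenerate Levi form).** Adjoin a variable $x$ to $\mathbb R^3$. For $u>0$, consider
$$uu_{xx}-\tfrac34u_x^2+\square_1u=0.$$
Its non-linearity is that of a generalized Proudman–Johnson equation [10]. The Levi form is non-zero but degenerate. The identity
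$$u_{xxx}D_x^2\big(uu_{xx}-\tfrac34u_x^2\big)=D_x\big(\tfrac12uu_{xxx}^2-\tfrac16u_{xx}^3\big)$$
shows that $D_x^5u$ is a characteristic. The symbol $\xi_x^2-\frac32\xi_x\eta_x+\eta_x^2$ of $F''$ is not in $I$, so the equation is nowhere linearizable. Thus non-degeneracy cannot be weakened to non-vanishing in Theorem 1.2.

**Example 7.4 (zero drift and zero Levi form).** Regard Liouville's equation $F=4u_{z\bar z}-e^u=0$ as weakly parabolic in $(z,\bar z,t)$. The function $J=u_{zz}-\frac12u_z^2$ satisfies $4D_{\bar z}J=(D_z-u_z)F$. Hence $\operatorname{Re}D_{\bar z}\big((D_z^jJ)^2\big)=0$ is a conservation law of order $2j+3$, for every $j\geq0$.

Both $D_z$ and $D_{\bar z}$ are injective on $\mathcal C_1$, as one checks on its basis using $4\theta_{z\bar z}=e^u\theta$. Suppose that $F''=-e^u\,\theta\otimes\theta$ equals $\ell\Gamma$, with $\Gamma\in\mathcal C_1\otimes\mathcal C_1$. Compare in turn the coefficients of $\theta_{zt}$, $\theta_{zz}$, $\theta_{\bar z\bar z}$ and $\theta_z$ in the first factor. Injectivity gives $\Gamma=0$, a contradiction.

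So this equation is nowhere linearizable, and no bound holds in the case omitted from Corollary 1.3.
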